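\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\title{The sphere packing dimension of a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Koebe's circle packing theorem to all closed surfaces by raising the dimension: every graph of Euler genus $g$ is the tangency graph of a packing of Euclidean balls in dimension $O(g+1)$, whatever its size and its degrees. The same holds for graphs drawn on the surface with boundedly many crossings per edge. This answers a question of Benjamini and Curien, who asked for a natural family of graphs that can be sphere packed in a fixed dimension above two. We also show that dimension $\Omega(g^{3/5})$ is sometimes needed.

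The main tool is a rounding theorem, which turns an approximate packing in a metric space into an exact sphere packing. It characterizes the classes of graphs that can be packed in bounded dimension.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{sphere packing} in $\R^d$ is a finite family of closed balls, of arbitrary positive radii, with pairwise disjoint interiors. Its \emph{tangency graph} has a vertex for each ball and an edge for each pair of balls that touch. The \emph{sphere packing dimension} $\pd(G)$ of a finite simple graph $G$ is the least $d$ for which $G$ is such a tangency graph. Koebe~\cite{Koebe} proved that $\pd(G)\le2$ if and only if $G$ is planar.

Graphs of bounded sphere packing dimension resemble planar graphs in several ways. They have bounded average degree~\cite{KS} and small separators~\cite{MTTV}, and they obey potential-theoretic restrictions~\cite{BS,BC}. All of these are necessary conditions, and sufficient ones are scarce. Every graph on $n\ge3$ vertices satisfies $\pd(G)\le n-1$, see~\cite[Section 3]{DGHM}, and Chen~\cite{Chen} studied joins and graphs of stacked polytopes. Benjamini and Curien pointed out that no natural family was known to take the place of the planar graphs when $d\ge3$. They asked for such a family, and for necessary and sufficient conditions for packability~\cite[Question 1]{BC}.

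The obvious candidate is the family of graphs on a fixed surface. These graphs have circle packings on the surface itself~\cite{Thurston,CdV}, in a metric that depends on the graph. Dvo\v{r}\'ak, Gon\c{c}alves, Lahiri, Tan and Ueckerdt~\cite{DGLTU} represented them, and the graphs of any proper minor-closed class, by touching comparable boxes in bounded dimension. Balls are more rigid than boxes, see Example~\ref{ex:K3n} below. To our knowledge no bound on $\pd(G)$ independent of the number of vertices was known, even for graphs on the torus.

Our main technical result says that it is enough to find an approximate packing. In an \emph{$(L,N)$-coarse packing} of $G$ (Definition~\ref{d:coarse}) the vertices are subsets of a metric space that behave like the boundaries of disjoint balls up to factors of $L$, and adjacent vertices need only be near each other. The parameter $N$ bounds the large-scale complexity of the space.

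\begin{theorem}[Rounding of coarse packings]\label{t:round}
For every $L$ there is a constant $C(L)$ such that every graph $G$ with an $(L,N)$-coarse packing satisfies $\pd(G)\le C(L)N$.
\end{theorem}

We apply it to circle packings on hyperbolic surfaces. The \emph{Euler genus} of a closed connected surface $\Sigma$, orientable or not, is $2-\chi(\Sigma)$. In a drawing, edges are simple arcs and no three edges cross at one point.

\begin{theorem}[Sphere packing of graphs on surfaces]\label{t:surface}
For every $k\ge0$ there is a constant $C_k$ such that every graph $G$ that can be drawn on a surface of Euler genus $g$ with at most $k$ crossings per edge satisfies
\[
\pd(G)\le C_k\,(g+1).
\]
In particular, the graphs embeddable in a fixed surface can all be sphere packed in one Euclidean space.
\end{theorem}

Theorem~\ref{t:round} also gives a necessary and sufficient condition for packability, at the price of a change of dimension.

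\begin{corollary}\label{c:char}
A class of graphs has bounded sphere packing dimension if and only if, for some $L$ and $N$, all its members have $(L,N)$-coarse packings. There is a function $f$ such that $\pd(H)\le f(\pd(G))$ for every subgraph $H$ of $G$, induced or not.
\end{corollary}

Complete graphs show that the dimension in Theorem~\ref{t:surface} must grow at least like $\sqrt g$. In contrast with the map color theorem, they are far from extremal.

\begin{theorem}[Lower bound]\label{t:lower}
There are graphs embeddable in an orientable surface of Euler genus at most $g$ whose sphere packing dimension is $\Omega(g^{3/5})$.
\end{theorem}

Theorem~\ref{t:surface} does not extend to all proper minor-closed classes:

\begin{example}\label{ex:K3n}
The graph $K_{3,n}$ has treewidth at most $3$, but $\pd(K_{3,n})\ge\log_{12}n$ by Lemma~\ref{l:K3n}.
\end{example}

We expect that this is the only obstruction.

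\begin{conjecture}\label{conj}
A minor-closed class has bounded sphere packing dimension if and only if it omits $K_{3,n}$ for some $n$.
\end{conjecture}

{\bf Outline.} Section~\ref{s:prelim} collects facts on balls and defines coarse packings. Theorem~\ref{t:round} is proved in Section~\ref{s:round}, Theorem~\ref{t:surface} and Corollary~\ref{c:char} in Section~\ref{s:surface}, and Theorem~\ref{t:lower} in Section~\ref{s:lower}. Section~\ref{s:conclude} treats intersection graphs of spheres and states open problems.

\section{Preliminaries}\label{s:prelim}

\subsection{Balls and weighted points}
We use the classical Lorentzian coordinates for balls, see e.g.~\cite{LMW}. Equip $\R^d\times\R\times\R$ with the form
\[
\langle(c,a,b),(c',a',b')\rangle=c\cdot c'-\tfrac12(ab'+a'b),
\]
of signature $(d+1,1)$. The \emph{weighted point} with \emph{center} $c\in\R^d$ and \emph{weight} $q\in\R$ is the vector $[c,q]=(c,1,|c|^2-q)$. For $Z=[c,q]$ and $Z'=[c',q']$ put
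\[
D(Z,Z')=-2\langle Z,Z'\rangle=|c-c'|^2-q-q'.
\]
Thus $D$ is affine in each argument and $D(Z,Z)=-2q$. A convex combination of weighted points is a weighted point:
\begin{equation}\label{e:mix}
\sum_i\varphi_i[c_i,q_i]=\Big[\sum_i\varphi_ic_i,\ \sum_i\varphi_iq_i-\Var\Big],\qquad \Var=\frac12\sum_{i,j}\varphi_i\varphi_j|c_i-c_j|^2 .
\end{equation}
We identify a point $p$ with $[p,0]$, and the ball $B$ with center $c'$ and radius $R$ with $[c',R^2]$. Then
\begin{equation}\label{e:dist}
D([c,q],B)\ge2R\dist(c,B)\qquad\text{if } q\le0\text{ and }c\notin B.
\end{equation}
The map $B\mapsto S=[c',R^2]/R$ is a bijection from balls to vectors with $\langle S,S\rangle=1$ and positive second coordinate, and that coordinate equals $1/R$. Two balls have disjoint interiors if and only if $-\langle S,S'\rangle\ge1$, with equality exactly when they touch.

\begin{lemma}\label{l:three}
If three balls have disjoint interiors and radii at least $R$, then no point is within distance $R/10$ of all three.
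\end{lemma}
\begin{proof}
Suppose that $o$ is such a point. Each ball contains a ball of radius $R$ whose center $c_i$ is within $1.1R$ of $o$. Then $12R^2\le\sum_{i<j}|c_i-c_j|^2\le3\sum_i|c_i-o|^2<11R^2$, a contradiction.
\end{proof}

\begin{lemma}\label{l:two}
Let $B_1,B_2$ be balls with disjoint interiors, let $r$ be the smaller radius, and put $w(z)=\max_i\dist(z,B_i)$. There is a function $F(z)=F_0+\kappa|z-o|^2$ with $F_0\ge0$ and $\frac1{2r}\le\kappa\le\frac1r$ such that $w\le F\le2w+w^2/r$ outside the interiors of the balls. It satisfies $F(z')\le2F(z)+2|z-z'|^2/r$.
\end{lemma}
\begin{proof}
Let $B_i=[c_i,R_i^2]$ and $t_i=|z-c_i|-R_i$. Take
\[
F(z)=\sum_i\frac{|z-c_i|^2-R_i^2}{2R_i}=\sum_i\Big(t_i+\frac{t_i^2}{2R_i}\Big).
\]
Since $t_1+t_2\ge0$ everywhere, $F\ge0$. The other assertions follow at once from the two expressions.
\end{proof}

\subsection{Coarse packings}
Call a subset of a metric space \emph{$(n,s)$-small} if it is a union of at most $n$ sets of diameter at most $s$.

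\begin{definition}\label{d:coarse}
Let $L\ge2$ and $N\ge1$. An \emph{$(L,N)$-coarse packing} of a graph $G$ consists of a compact metric space $X$ and, for each vertex $v$, a nonempty closed set $A_v\subseteq X$ and a number $r_v\in(0,1]$, with $\diam A_v\le2r_v$ whenever $r_v<1$. Writing
\[
\ell_v(x)=\dist(x,A_v),\qquad w_{uv}=\max\{\ell_u,\ell_v\},\qquad r_{uv}=\min\{r_u,r_v\},
\]
we require the following for all distinct vertices $t,u,v$.
\begin{enumerate}[(C1)]
\item For $R\ge1$ and $0<s\le1$, every set of diameter at most $Rs$ is $(L^R,s)$-small.
\item $\max\{\ell_t,\ell_u,\ell_v\}\ge\min\{r_t,r_u,r_v\}/L$ on $X$.
\item $w_{uv}(y)\le L\big(w_{uv}(x)+\dist(x,y)^2/r_{uv}\big)$ for all $x,y\in X$.
\item For $0<s\le r_{uv}$, the set $\{w_{uv}\le s^2/r_{uv}\}$ is $(N,s)$-small.
\item There is a $1$-Lipschitz function $h\colon X\to\R$, vanishing on every $A_v$ with $r_v=1$, such that the preimage of each interval of length $1$ is $(N,1)$-small.
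\item If $uv$ is an edge of $G$, then $\dist(A_u,A_v)\le Lr_{uv}$.
\end{enumerate}
\end{definition}
In our examples $X$ is the complement of a family of open balls and the sets $A_v$ are their boundaries. Conditions (C3) and (C4) describe the quadratic cusp between two balls that nearly touch. Nothing is required of non-edges.

\subsection{Hyperbolic surfaces}
We use three classical results. The first is due to Thurston~\cite[Chapter 13]{Thurston}, see also~\cite{CdV}, and see~\cite{Mohar} for a treatment that includes nonorientable surfaces.

\begin{theorem}\label{t:thurston}
Let $T$ be a simplicial triangulation of a closed surface $\Sigma$ with $\chi(\Sigma)<0$. There are a hyperbolic metric on $\Sigma$ and discs $\Delta_v$ centered at the vertices of $T$, with embedded and pairwise disjoint interiors, such that each edge $uv$ of $T$ is a geodesic made of a radius of $\Delta_u$ and a radius of $\Delta_v$.
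\end{theorem}

\begin{lemma}[Ring lemma~\cite{RS}]\label{l:ring}
If a cycle of $n$ successively tangent discs with disjoint interiors surrounds and touches a unit disc in the Euclidean plane, then each of them has radius at least $c(n)>0$.
\end{lemma}

\begin{theorem}[Collars, {\cite[Section 4.1]{Buser}}]\label{t:collar}
On a closed orientable hyperbolic surface of genus $\gamma$, the points of injectivity radius less than $1/2$ form at most $3\gamma-3$ disjoint cylinders. Each is isometric to $(-W,W)\times\R/\mathbb Z$ with a metric $dt^2+l^2\cosh^2t\,d\phi^2$, where $l\cosh W\le2$.
\end{theorem}

\section{The rounding of a coarse packing}\label{s:round}
This section proves Theorem~\ref{t:round}. We take nets of $X$ at all scales and map them to $\R^d$, from coarse to fine, so that the scale $s$ becomes $s^\alpha$ for a small $\alpha>0$. The change of scale, and the use of a new orthogonal direction at each net point, come from Assouad's embedding theorem~\cite{Assouad}; compare also~\cite{BonkSchramm}.

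Alongside the nets we place the balls, from large to small. Each net point is kept at a prescribed \emph{clearance} from the balls near it, and this lets a new ball touch all its earlier neighbors exactly. The two steps are Propositions~\ref{p:nodes} and~\ref{p:balls}. Proposition~\ref{p:count} shows that $O(N)$ dimensions always leave room for the new directions.

Fix an $(L,N)$-coarse packing of $G$. The parameter $\alpha\in(0,1)$ is sufficiently small in terms of $L$. Constants in $O(\cdot)$ depend only on $L$, and those in $O_\alpha(\cdot)$ depend on $L$ and $\alpha$. None of them depends on $d$.

\medskip\noindent{\bf Levels and nodes.}
Put
\[
m_0=L^8,\qquad\Lambda=48m_0^2,\qquad s_k=\Lambda^{-k},\qquad\rho_k=s_k^\alpha\qquad(k\in\mathbb Z).
\]
The \emph{level} $k(v)$ of a vertex is the least $k\ge0$ with $r_v\ge s_k$, so that $s_{k(v)}\le r_v<\Lambda s_{k(v)}$. Order the vertices by nondecreasing level. For each $k$ from $0$ to the largest level, let $X_k$ be a maximal subset of $X$ with pairwise distances at least $s_k$. Its points are the \emph{nodes of level $k$}, and nodes of different levels are regarded as distinct.

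A set of diameter at most $s_k/(2L)$ contains at most one node of level $k$, and by (C2) it meets $A_v$ for at most two vertices of level at most $k$. With (C1) this gives the following fact.
\begin{equation}\label{e:local}
\begin{gathered}
\text{A set of diameter $O(s_k)$ contains $O(1)$ nodes of level $k$}\\
\text{and meets $A_v$ for $O(1)$ vertices $v$ of level at most $k$.}
\end{gathered}
\end{equation}
In particular, by (C5), there are $O(N)$ vertices of level $0$.

If $k(v)=0$, let $P(v)$ be the set of all earlier vertices. Otherwise let $P(v)$ be the set of earlier vertices $u$ with $\dist(A_u,A_v)\le L\Lambda s_{k(v)}$. By~\eqref{e:local} there is a positive integer $m=O(1)$ with $|P(v)|\le m$ whenever $k(v)\ge1$. By (C6), $G$ is a subgraph of the graph $G^+$ whose edges are the pairs $uv$ with $u\in P(v)$. We will pack $G^+$ and remove the extra tangencies at the end.

For $k\ge1$, $x\in X_k$ and $y\in X_{k-1}$, put
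\[
\psi_y(x)=\max\{0,\,2-\dist(x,y)/s_{k-1}\},\qquad\varphi_y(x)=\psi_y(x)\Big/\sum_{y'}\psi_{y'}(x).
\]
The denominator is at least $1$. Call $y$ a \emph{parent} of $x$ if $\varphi_y(x)>0$; children and ancestors are defined accordingly. By (C1) a node has at most $m_0$ parents and $O(1)$ children. An ancestor of $x$ of level $i$ is within $3s_i$ of $x$.

Call $x,x'\in X_k$ \emph{close} if $\dist(x,x')\le6s_k$. In that case all the parents of $x$ and of $x'$ are pairwise close, and
\begin{equation}\label{e:lip}
\sum_y|\varphi_y(x)-\varphi_y(x')|\le2\sum_y|\psi_y(x)-\psi_y(x')|\le\frac{24m_0}\Lambda=\frac1{2m_0}.
\end{equation}

\medskip\noindent{\bf Walls and clearances.}
A vertex $v$ is a \emph{wall} of $x\in X_k$ if $k(v)<k$ and $\ell_v(x)\le3s_k$. Every parent $y$ of $x$ then satisfies $\ell_v(y)\le3s_{k-1}$. By (C2) a node has at most two walls. Two walls $a,b$ of $x$ are adjacent in $G^+$, because $\dist(A_a,A_b)\le6s_k$.

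Whenever two distinct vertices $a,b$ are under discussion, we write $j=\max\{k(a),k(b)\}$. Then $s_j\le r_{ab}<\Lambda s_j$, and (C3) gives
\begin{equation}\label{e:cusp}
w_{ab}(y)\le L\big(w_{ab}(x)+9s_{2i-j}\big)\qquad\text{whenever }\dist(x,y)\le3s_i .
\end{equation}
For $x\in X_k$ define
\[
\gamma_{ab}(x)=w_{ab}(x)+s_{2k-j},\qquad\delta(x)=\min\Big\{s_k,\ \min_{a\ne b}\gamma_{ab}(x)\Big\}.
\]
Informally, $\delta(x)$ is the width of the room available around $x$ at scale $s_k$.

\begin{lemma}\label{l:delta}
Let $x\in X_k$.
\begin{enumerate}[(a)]
\item If $\delta(x)<s_k$, then $x$ has two walls $a,b$ and $\delta(x)=\gamma_{ab}(x)$. If $x$ has two walls $a,b$, then $\delta(x)\le\gamma_{ab}(x)\le4\delta(x)$.
\item $\delta(x)=O(\delta(y))$ for every ancestor $y$, and $\delta(y)=O(\delta(x))$ for every parent $y$.
\item If $\ell_v(x)=O(s_k)$ for a vertex $v$ of level exactly $k$, then $s_k=O(\delta(x))$.
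\end{enumerate}
\end{lemma}
\begin{proof}
If $\gamma_{ab}(x)<s_k$, then $j<k$ and $w_{ab}(x)<s_k$, so $a,b$ are the walls of $x$. For walls we always have $\gamma_{ab}(x)\le4s_k$. This proves (a).

By~\eqref{e:cusp}, $\gamma_{ab}(x)\le10L\gamma_{ab}(y)$ for an ancestor $y$, and $\gamma_{ab}(y)\le10L\Lambda^2\gamma_{ab}(x)$ for a parent $y$. This proves (b).

For (c), assume $\delta(x)<s_k$ and let $a,b$ be the walls. They differ from $v$. Let $z\in A_v$ be nearest to $x$. By (C2) and (C3), $s_k/L\le w_{ab}(z)=O(\gamma_{ab}(x))=O(\delta(x))$.
\end{proof}

A node $x\in X_k$ is \emph{idle} if it has two walls $a,b$ and $w_{ab}(x)>\Lambda^2s_{2k-j}$. The \emph{clearance} $\mu_x$ is $1=\delta(x)^\alpha$ at level $0$. For $k\ge1$ it is defined by
\[
\bar\mu_x=\sum_y\varphi_y(x)\mu_y,\qquad
\mu_x=\begin{cases}\bar\mu_x&\text{if $x$ is idle},\\ \min\{\bar\mu_x,\delta(x)^\alpha\}&\text{otherwise}.\end{cases}
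\]
Define $\omega_x\ge0$ by $\mu_x=(1-\omega_x)\bar\mu_x$.

\begin{lemma}\label{l:mu}
Every node $x\in X_k$ satisfies $\mu_x=e^{O(\alpha)}\delta(x)^\alpha$. Consequently $\mu_x\le(1+O(\alpha))\rho_k$, every parent $y$ satisfies $\mu_y=e^{O(\alpha)}\mu_x$, and $\omega_x=O(\alpha)$.
\end{lemma}
\begin{proof}
By induction, $\mu_x$ is at least the minimum of $\delta^\alpha$ over $x$ and its ancestors. So Lemma~\ref{l:delta}(b) gives the lower bound. The upper bound is clear unless $x$ is idle, say with walls $a,b$.

An idle node has level at least $j+2$, since $\Lambda>3$. Hence its parents have the same two walls. Unfolding the definition, $\mu_x$ is a convex combination of values $\mu_y$, where $y$ is a non-idle parent of an idle node $z$, and $z$ has walls $a,b$ and is $x$ or an ancestor of $x$. If $z$ has level $i$, then by~\eqref{e:cusp}
\[
w_{ab}(z)\le Lw_{ab}(x)+9Ls_{2i-j}\le Lw_{ab}(x)+\tfrac12w_{ab}(z).
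\]
Therefore $\delta(z)\le2w_{ab}(z)\le4Lw_{ab}(x)\le16L\delta(x)$. It follows that $\mu_y\le\delta(y)^\alpha\le e^{O(\alpha)}\delta(x)^\alpha$, which gives the upper bound. The consequences follow from Lemma~\ref{l:delta}(b).
\end{proof}

\medskip\noindent{\bf The invariants.}
By Lemma~\ref{l:mu} there is $C_1=O(1)$ such that $\Lambda^{2\alpha}-1+9\omega_x\le C_1\alpha$ for all nodes of positive level. Put
\[
C_2=8m_0C_1,\qquad\theta=\frac1{50m^2},\qquad\lambda=\sqrt{1+\theta}\le1.01,\qquad\eps=\alpha^{1/3}.
\]
For small $\alpha$, errors of size $O(\sqrt\alpha)$ are negligible against $\eps$, and errors of size $O(\eps)$ are negligible against $\theta$.

To a node $x\in X_k$ we will assign a weighted point $Z_x=[c_x,-\rho_k^2]$. To a vertex $v$ we will assign a ball $B_v=[c_v,R_v^2]$, with unit vector $S_v=B_v/R_v$. Write $J(u,v)=-\langle S_u,S_v\rangle$. We proceed level by level, placing first the nodes and then the vertices in their order. The following will hold for everything placed so far.

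\begin{enumerate}[({I}1)]
\item Close nodes $x,x'\in X_k$ satisfy $|c_x-c_{x'}|^2\le C_2\alpha\rho_k^2$. If $y$ is a parent of $x$, then $|c_x-c_y|=O(\sqrt\alpha)\rho_k$.
\item $\frac12\le\rho_{k(v)}/R_v\le\lambda+\eps$. For $u$ earlier than $v$, we have $J(u,v)=1$ if $u\in P(v)$ and $J(u,v)>1$ otherwise. The vectors $S_u$, $u\in P(v)\cup\{v\}$, are linearly independent.
\item If $x\in X_k$ and $k(v)\le k$, then $D(Z_x,B_v)\ge2R_v\mu_x$.
\item If moreover $\ell_v(x)\le3s_k$, then $\big|D(Z_x,B_v)/(2R_v\mu_x)-\lambda\big|\le\eps$.
\item If $u$ is earlier than $v$ and $\dist(A_u,A_v)\le4L\Lambda s_{k(v)}$, then $J(u,v)\le1+5m\theta$.
\end{enumerate}

At level $0$, fix a unit vector $e_0$ and put $c_x=\alpha h(x)e_0$. Give the vertices of level $0$ radius $1/\lambda$ and centers orthogonal to $e_0$ with
\[
|c_v|^2=1+\lambda^{-2},\qquad c_u\cdot c_v=1-\lambda^{-2}\quad(u\ne v).
\]
This Gram matrix is positive definite, so such centers exist in dimension $O(N)$ and are linearly independent. The balls are pairwise tangent, and $D(Z_x,B_v)=2+|c_x|^2$. Since $h$ is $1$-Lipschitz and vanishes on $A_v$, the five invariants hold.

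We note a consequence of (I1):
\begin{equation}\label{e:near}
x,x'\in X_k,\quad\dist(x,x')=O(s_k)\qquad\Longrightarrow\qquad|c_x-c_{x'}|=O(\sqrt\alpha)\rho_k .
\end{equation}
Indeed, after passing to parents $O(1)$ times we reach either two close nodes or two nodes of level $0$ at distance $O(1)$.

\medskip\noindent{\bf Placing the nodes.}
Let $k\ge1$ and $\rho=\rho_k$, and suppose that all lower levels have been placed. For $x\in X_k$ put
\[
\bar Z_x=[\bar c_x,\bar q_x]=\sum_y\varphi_y(x)Z_y .
\]
Since $\sum_y\varphi_y(x)^2\ge1/m_0$, we get from~\eqref{e:mix} and (I1) that
\begin{equation}\label{e:var}
-\bar q_x=\rho_{k-1}^2+\Var_x,\qquad0\le\Var_x\le\tfrac12\big(1-\tfrac1{m_0}\big)C_2\alpha\rho_{k-1}^2 .
\end{equation}
Averaging (I3) and (I4) over the parents gives
\begin{equation}\label{e:avg}
\frac{D(\bar Z_x,B_u)}{2R_u\bar\mu_x}\ge1\ \text{ for all placed }u,\qquad
\Big|\frac{D(\bar Z_x,B_u)}{2R_u\bar\mu_x}-\lambda\Big|\le\eps\ \text{ for the walls $u$ of $x$.}
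\end{equation}
We now move $\bar Z_x$ towards the walls, obtaining $Z_x^\circ=[c_x^\circ,q_x^\circ]$. If $x$ is idle or has no walls, put $Z_x^\circ=\bar Z_x$. Otherwise put
\[
Z^\circ_x=(1-\omega_x)\bar Z_x+\omega_x[p_x,0],
\]
where $p_x$ is given by the next lemma.

\begin{lemma}\label{l:p}
If $x$ has a wall and is not idle, then some point $p_x$ lies on $\partial B_u$ for every wall $u$ of $x$ and satisfies $(2-O(\eps))\rho^2\le D(\bar Z_x,p_x)\le9\rho^2$.
\end{lemma}
\begin{proof}
{\bf Case 1:} $x$ has one wall $a$. Then $\delta(x)=s_k$, so $\bar\mu_x=e^{O(\alpha)}\rho$. Also $R_a\ge0.98\rho$ and $-\bar q_x=(1+O(\alpha))\rho^2$. By~\eqref{e:avg}, $|\bar c_x-c_a|^2-R_a^2=D(\bar Z_x,B_a)+\bar q_x>0$, so $\bar c_x\notin B_a$. By~\eqref{e:dist} the nearest point of $\partial B_a$ is within $1.1\rho$ of $\bar c_x$, and the farthest is at distance more than $2R_a$. Choose $p_x\in\partial B_a$ at distance $1.5\rho$. Then $3\rho^2\le D(\bar Z_x,p_x)\le4\rho^2$.

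{\bf Case 2:} $x$ has two walls $a,b$. By (I2) their balls touch at a point $p$, and by~\eqref{e:mix}
\begin{equation}\label{e:tangency}
[p,0]=(S_a+S_b)/\kappa,\qquad\kappa=1/R_a+1/R_b .
\end{equation}
Take $p_x=p$. By~\eqref{e:avg}, $D(\bar Z_x,p)=4(\lambda+O(\eps))\bar\mu_x/\kappa$. As $x$ is not idle, $\delta(x)$ is within a constant factor of $s_{2k-j}$, so $\bar\mu_x=e^{O(\alpha)}\rho^2/\rho_j$. By (I2), $\frac12\le\kappa\rho_j\le2(\lambda+\eps)$. Both bounds follow.
\end{proof}

When $p_x$ is used, expanding $D(Z_x^\circ,Z_x^\circ)$ gives
\[
-q^\circ_x=(1-\omega_x)^2(-\bar q_x)+\omega_x(1-\omega_x)D(\bar Z_x,p_x).
\]
By Lemma~\ref{l:p} this is at least $(1-O(\alpha\eps))\rho_{k-1}^2\ge\rho^2$, and at most $-\bar q_x+9\omega_x\rho^2$. So in all cases we may define $\sigma_x\ge0$ by $\sigma_x^2=-q_x^\circ-\rho^2$, and we have
\begin{equation}\label{e:sigma}
\sigma_x^2\le\Var_x+C_1\alpha\rho^2,\qquad|c_x^\circ-\bar c_x|=O(\alpha)\rho .
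\end{equation}
After computing all the $Z_x^\circ$, go through the nodes $x\in X_k$ in any order and put $c_x=c_x^\circ+\sigma_xe_x$. Here $e_x$ is a unit vector orthogonal to
\begin{itemize}
\item $c_x^\circ-c_u$, for every placed ball with $\dist(c_x^\circ,B_u)\le10\rho$;
\item $c_x^\circ-c_{x'}^\circ$, and $e_{x'}$ if it is already chosen, for every $x'\in X_k$ with $|c_x^\circ-c_{x'}^\circ|\le2\rho/\alpha$.
\end{itemize}
For the balls in the first item, $D(Z_x,B_u)=D(Z_x^\circ,B_u)$. For the nodes $x'\ne x$ in the second,
\begin{equation}\label{e:pyth}
|c_x-c_{x'}|^2=|c^\circ_x-c^\circ_{x'}|^2+\sigma_x^2+\sigma_{x'}^2,\qquad\text{that is,}\qquad D(Z_x,Z_{x'})=D(Z_x^\circ,Z_{x'}^\circ).
\end{equation}

\begin{proposition}\label{p:nodes}
If the vectors $e_x$ exist, then placing the nodes of level $k$ preserves the invariants.
\end{proposition}
\begin{proof}
The placed balls form a packing and $p_x$ lies on the boundary of one of them. So $D(p_x,B_u)\ge0$ for all placed $u$, with equality for the walls. Hence~\eqref{e:avg} remains true with $Z_x^\circ,\mu_x$ in place of $\bar Z_x,\bar\mu_x$. This also holds if $x$ is idle, as then $\mu_x=\bar\mu_x$, and if $x$ has no walls, as $\mu_x\le\bar\mu_x$.

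By~\eqref{e:dist} the walls are within $2\rho$ of $c_x^\circ$. So we obtain (I4), and we obtain (I3) for all balls within $10\rho$ of $c_x^\circ$. Every other ball is at distance at least $9\rho$ from $c_x$, and (I3) follows from~\eqref{e:dist}.

Let $x,x'$ be distinct close nodes. By~\eqref{e:lip} and (I1) at level $k-1$,
\[
|\bar c_x-\bar c_{x'}|^2\le\frac{1}{4m_0^2}C_2\alpha\rho_{k-1}^2 .
\]
So~\eqref{e:pyth} applies. Together with~\eqref{e:var} and~\eqref{e:sigma} it gives
\[
|c_x-c_{x'}|^2\le\Big(\big(1-\tfrac1{2m_0}\big)C_2+2C_1+O(\sqrt\alpha)\Big)\alpha\rho^2\le C_2\alpha\rho^2 .
\]
Finally, a parent $y$ of $x$ satisfies $|c_x-c_y|\le\sqrt{C_2\alpha}\,\rho_{k-1}+|c_x^\circ-\bar c_x|+\sigma_x=O(\sqrt\alpha)\rho$. This proves (I1).
\end{proof}

\medskip\noindent{\bf Placing the balls.}
Let $v$ be the next vertex, of level $k\ge1$, and let $\rho=\rho_k$. Choose a node $y\in X_k$ with $\ell_v(y)<s_k$, called the \emph{anchor} of $v$. By Lemmas~\ref{l:delta}(c) and~\ref{l:mu},
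\begin{equation}\label{e:full}
\mu_x=e^{O(\alpha)}\rho\qquad\text{for all }x\in X_k\text{ with }\dist(x,y)=O(s_k).
\end{equation}
Put $F=Z_y/\rho$. Then $\langle F,F\rangle=-1$, so the form is positive definite on $F^\perp$. For each earlier vertex $u$ write
\[
S_u=\tau_uF+z_u,\qquad z_u\in F^\perp,\qquad\tau_u=\frac{D(Z_y,B_u)}{2R_u\rho}.
\]

\begin{lemma}\label{l:solve}
If $u$ is earlier than $v$ and $\dist(A_u,A_v)\le4L\Lambda s_k$, then $|\tau_u-\lambda|\le2\eps$. The vectors $z_u$, $u\in P(v)$, are linearly independent, and there are numbers $t_u\in(0,\theta)$ such that $z=\sum_{u\in P(v)}t_uz_u$ satisfies
\[
\langle z,z_u\rangle=\lambda\tau_u-1\qquad\text{for all }u\in P(v).
\]
\end{lemma}
\begin{proof}
For the first assertion choose $x\in X_k$ with $\ell_u(x)<s_k$ and $\dist(x,y)=O(s_k)$. By (I4) and~\eqref{e:full}, the ratio $D(Z_x,B_u)/(2R_u\rho)$ is within $\eps+O(\alpha)$ of $\lambda$. Since $\rho\le2R_u$, this gives $|c_x-c_u|=O(R_u)$. By~\eqref{e:near}, replacing $x$ with $y$ changes the ratio by $O(\sqrt\alpha)$.

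Let $u,u'\in P(v)$ be distinct. Then $\dist(A_u,A_{u'})\le2L\Lambda s_k+\diam A_v\le4L\Lambda s_k$, so (I5) applies to this pair. We have
\[
\langle z_u,z_{u'}\rangle=\tau_u\tau_{u'}-J(u,u'),\qquad\langle z_u,z_u\rangle=1+\tau_u^2 .
\]
Thus the Gram matrix of the $z_u$ is twice the identity plus a matrix with entries of absolute value at most $5m\theta$. The absolute row sums of the latter are at most $5m^2\theta=1/10$, so the Gram matrix is invertible. The right-hand sides equal $\theta+O(\eps)$. Hence the solution satisfies $\max_u|t_u|\le0.6\theta$, and then $2t_u\ge\theta-O(\eps)-0.06\theta>0$.
\end{proof}

Put $T=\sum t_u\le m\theta\le1/50$. Since $\langle z,z\rangle\le2\theta T<1$, we may define $\sigma>0$ by $\sigma^2=1+\lambda^2-\langle z,z\rangle$. Call a placed ball $B_u$ \emph{nearby} if $\dist(c_y,B_u)\le10\rho$, and a node $x\in X_k$ \emph{nearby} if $|c_x-c_y|\le10\rho$. Choose a unit vector $e$ orthogonal to $c_u-c_y$ and $c_x-c_y$ for all nearby balls and nodes. Then $E=(e,0,2c_y\cdot e)$ satisfies $\langle E,E\rangle=1$ and is orthogonal to the corresponding vectors $S_u$ and $Z_x$. By~\eqref{e:dist}, all the balls in Lemma~\ref{l:solve} are nearby. Define
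\begin{equation}\label{e:Sv}
S_v=\lambda F+z+\sigma E=\nu F+\sum_{u\in P(v)}t_uS_u+\sigma E,
\end{equation}
where
\[
\nu=\lambda-\sum_{u\in P(v)}t_u\tau_u=\lambda(1-T)+O(\eps).
\]

\begin{proposition}\label{p:balls}
If the vector $e$ exists, then $S_v$ represents a ball, and placing it preserves the invariants.
\end{proposition}
\begin{proof}
We have $\langle S_v,S_v\rangle=1$. The second coordinate of~\eqref{e:Sv} is positive, and it gives
\[
\tfrac12\le\nu\le\frac\rho{R_v}=\lambda+\sum_ut_u\Big(\frac\rho{R_u}-\tau_u\Big)\le\lambda+3\eps T\le\lambda+\eps .
\]
Since $\langle S_v,F\rangle=-\lambda$, we have $D(Z_y,B_v)=2\lambda R_v\rho$. So by~\eqref{e:dist} all of $B_v$ lies within $6\rho$ of $c_y$. It is therefore disjoint from the balls that are not nearby, and (I3) holds for the nodes that are not nearby.

For a nearby ball, $J(u,v)=\lambda\tau_u-\langle z,z_u\rangle$. This equals $1$ if $u\in P(v)$. If $\dist(A_u,A_v)\le4L\Lambda s_k$, then $\langle z_u,z_u\rangle\le3$, and the Cauchy--Schwarz inequality gives $J(u,v)\le1+\theta+O(\eps)+3T\le1+5m\theta$. This is (I5).

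For a nearby ball with $u\notin P(v)$, (I3) and~\eqref{e:full} give $\tau_u\ge1-O(\alpha)$. The coefficients in~\eqref{e:Sv} are positive, so
\[
J(u,v)=\nu\tau_u+\sum_{u'\in P(v)}t_{u'}J(u,u')\ge\lambda(1-T)+T-O(\eps)>1 .
\]
The vectors $S_u$, $u\in P(v)$, are independent and orthogonal to $E$, while $\langle S_v,E\rangle=\sigma\ne0$. This completes (I2).

For a nearby node $x$ we have $D(Z_x,Z_y)\ge2\rho^2$, so
\[
\frac{D(Z_x,B_v)}{2R_v}=\nu\frac{D(Z_x,Z_y)}{2\rho}+\sum_ut_u\frac{D(Z_x,B_u)}{2R_u}\ge\nu\rho+T\mu_x\ge\mu_x ,
\]
where the last step uses $\mu_x\le(1+O(\alpha))\rho$. This completes (I3).

Finally, let $x\in X_k$ satisfy $\ell_v(x)\le3s_k$. Then $\dist(x,y)=O(s_k)$. By~\eqref{e:near} and~\eqref{e:full}, $D(Z_x,B_v)/(2R_v\mu_x)=\lambda+O(\sqrt\alpha)$, which gives (I4).
\end{proof}

\medskip\noindent{\bf Counting the constraints.}
It remains to show that each new direction has to be orthogonal to only $O_\alpha(N)$ vectors. Call $x,x'\in X_k$ \emph{clustered} if $|c_x-c_{x'}|\le\rho_k/\alpha$. By (I1) and the inequality $\Lambda^\alpha\ge1+\alpha$, any parent of $x$ is then clustered with any parent of $x'$. The next lemma shows that nodes with disjoint ancestries drift apart, unless their clearances drop unusually fast.

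\begin{lemma}\label{l:apart}
Let $1\le M\le k$ and $\beta=18/19$. If $x,x'\in X_k$ are clustered and have no common ancestor of level $k-M$, then they have respective ancestors $y,y'$ of that level such that
\[
D(Z_x,Z_{x'})\ge2\rho_{k-M}^2\,e^{-O(\alpha^2M)}\Big(\frac{\mu_x\mu_{x'}}{\mu_y\mu_{y'}}\Big)^\beta .
\]
\end{lemma}
\begin{proof}
We first show that every $Z=[c,q]$ with $q\le-\rho_k^2$ satisfies
\begin{equation}\label{e:loss}
D(Z_x^\circ,Z)\ge(1-\omega_x)^\beta D(\bar Z_x,Z).
\end{equation}
This is clear if $Z_x^\circ=\bar Z_x$. Otherwise Lemma~\ref{l:p} gives
\[
D(\bar Z_x,Z)\le2|p_x-c|^2+2D(\bar Z_x,p_x)-q\le2|p_x-c|^2+18\rho_k^2-q\le19D(p_x,Z).
\]
Hence $D(Z_x^\circ,Z)\ge(1-\beta\omega_x)D(\bar Z_x,Z)$, and~\eqref{e:loss} follows from Bernoulli's inequality.

Put $Q(x,x')=D(Z_x,Z_{x'})/(\mu_x\mu_{x'})^\beta$. The nodes $x,x'$ are distinct and clustered, so~\eqref{e:pyth} applies. Using~\eqref{e:loss} once for each of them, we get
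\[
Q(x,x')\ge\frac{D(\bar Z_x,\bar Z_{x'})}{(\bar\mu_x\bar\mu_{x'})^\beta}
=\sum_{y,y'}\varphi_y(x)\varphi_{y'}(x')\Big(\frac{\mu_y}{\bar\mu_x}\Big)^\beta\Big(\frac{\mu_{y'}}{\bar\mu_{x'}}\Big)^\beta Q(y,y').
\]
The ratios $\mu_y/\bar\mu_x$ equal $1+O(\alpha)$ and have weighted mean $1$. So their $\beta$-th powers have weighted mean $1-O(\alpha^2)$. Thus $Q(x,x')\ge e^{-O(\alpha^2)}Q(y,y')$ for some parents $y,y'$, which are again distinct and clustered. Repeat this $M$ times, and use that $D\ge2\rho_{k-M}^2$ for any two nodes of level $k-M$.
\end{proof}

\begin{proposition}\label{p:count}
Suppose that the nodes of level $k$ have been placed, and let $o\in\R^d$.
\begin{enumerate}[(a)]
\item There are $O_\alpha(N)$ nodes $x\in X_k$ with $|c_x-o|\le3\rho_k/\alpha$.
\item There are $O_\alpha(N)$ placed balls of level at most $k$ with $\dist(o,B_u)\le10\rho_k$.
\end{enumerate}
\end{proposition}
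\begin{proof}
(a) Summing (I1) over the levels, the ancestors of level $k-i$ of the nodes in question have their centers within
\[
3\rho_k/\alpha+O(\alpha^{-1/2})\rho_{k-i}
\]
of $o$. If $k=O_\alpha(1)$, take $i=k$. The values of $h$ on these ancestors lie in an interval of length $O_\alpha(1)$. By (C5) and~\eqref{e:local} there are $O_\alpha(N)$ of them, and each has $O_\alpha(1)$ descendants of level $k$. So we may assume that $k$ exceeds any given constant.

For a suitable $i=O_\alpha(1)$ the displayed distance is at most $\rho_{k-i}/(2\alpha)$, so the ancestors of level $k-i$ are pairwise clustered. It is therefore enough to prove $|U|=O_\alpha(N)$ for every pairwise clustered set $U\subseteq X_k$ with $k\ge M$. Here $M$ is an integer that is large in terms of $L$ and $\alpha$. Write $\rho=\rho_k$.

{\bf Case 1:} $\delta(x)\ge\Lambda^{-37M/36}\delta(y)$ for every $x\in U$ and every ancestor $y$ of $x$ of level $k-M$. Suppose that $x,x'\in U$ have no common ancestor of that level. Since $2-2\beta\cdot\frac{37}{36}=\frac1{19}$, Lemmas~\ref{l:apart} and~\ref{l:mu} give
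\[
\alpha^{-2}+2\ge D(Z_x,Z_{x'})/\rho^2\ge\Lambda^{\alpha M/19}e^{-O(\alpha^2M)-O(\alpha)} .
\]
As $\alpha$ is small, this fails for large $M$. So any two nodes of $U$ have a common ancestor of level $k-M$. Then $\diam U\le6s_{k-M}$, and $|U|=O_\alpha(1)$ by (C1).

{\bf Case 2:} $\delta(x)<\Lambda^{-37M/36}\delta(y)$ for some $x\in U$ and some ancestor $y$ of $x$ of level $k-M$. Then $\delta(x)<\Lambda^{-M/36}s_k$, so $x$ has two walls $a,b$ and $\delta(x)=\gamma_{ab}(x)$. For large $M$, \eqref{e:cusp} gives
\[
2L\delta(x)\le\delta(y)\le\gamma_{ab}(y)\le L\delta(x)+10L\Lambda^{2M}s_{2k-j},
\]
and hence $\delta(x)\le10\Lambda^{2M}s_{2k-j}$.

Let $p$ be the point where $B_a$ touches $B_b$, and let $x'\in U$. Since $x,x'$ are clustered,
\[
D(Z_{x'},p)=|c_{x'}-p|^2+\rho^2\le3\alpha^{-2}D(Z_x,p).
\]
Now use~\eqref{e:tangency}, with (I3) for $x'$ and (I4) for $x$. It gives $\mu_{x'}\le4\alpha^{-2}\mu_x$. By Lemma~\ref{l:mu},
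\[
\delta(x')\le C'\delta(x)\le C'\Lambda^{-M/36}s_k,
\]
where $C'$ depends on $L$ and $\alpha$ but not on $M$.

For large $M$ it follows that $x'$ has two walls $a',b'$ and $\delta(x')=\gamma_{a'b'}(x')$. Their larger level $j'$ satisfies $s_{2k-j'}\le\delta(x')$, so $\Lambda^{k-j'}\ge\Lambda^{M/36}/C'$. By (I2), their radii exceed $10(\alpha^{-1}+2)\rho$ when $M$ is large. Taking $x'=x$ shows the same for $a$ and $b$. By (I4) and~\eqref{e:dist}, the balls of $a,b,a',b'$ all come within $(\alpha^{-1}+2)\rho$ of $c_x$. So Lemma~\ref{l:three} forces $\{a',b'\}=\{a,b\}$.

Consequently every $x'\in U$ satisfies
\[
w_{ab}(x')\le\delta(x')\le\min\big\{r_{ab},\ 10C'\Lambda^{2M+1}s_k^2/r_{ab}\big\}.
\]
By (C4), $U$ is $(N,s)$-small for some $s=O_\alpha(s_k)$. By (C1), $|U|=O_\alpha(N)$.

(b) By Lemma~\ref{l:three}, at most two of the balls have radius at least $100\rho_k$. By (I2), each of the others has a level $i$ with $k-i=O_\alpha(1)$. There are $O(N)$ balls of level $0$. If $i\ge1$, the anchor of the ball has its center within $16\rho_i$ of $o$. By~\eqref{e:local} each node anchors $O(1)$ balls, so (a) at level $i$ finishes the proof.
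\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:round}]
Fix $\alpha=\alpha(L)$ small enough for all of the above. Consider the choice of $e_x$ at level $k$. Every node $x'$ that imposes a constraint has a parent whose center is within $3\rho_{k-1}/\alpha$ of $c_x^\circ$. So Proposition~\ref{p:count} at level $k-1$ bounds the number of constraints by $O_\alpha(N)$. For a ball of level $k$, the same proposition at level $k$ bounds the number of constraints on $e$.

These bounds use only objects that are already placed, and they do not depend on $d$. Hence the construction can be completed in a dimension $d=O_\alpha(N)$. By (I2) it yields a packing with tangency graph $G^+$.

To pass to $G$, we define in order smooth curves $S_v(t)$, for $t$ near $0$, with $S_v(0)=S_v$ and
\[
\langle S_v(t),S_v(t)\rangle=1,\qquad
-\langle S_u(t),S_v(t)\rangle=\begin{cases}1&\text{if }u\in P(v),\ uv\in E(G),\\1+t&\text{if }u\in P(v),\ uv\notin E(G).\end{cases}
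\]
The implicit function theorem applies at each step, by the linear independence in (I2). For small $t>0$ the second coordinates stay positive and the strict inequalities in (I2) persist. The resulting packing has tangency graph $G$.
\end{proof}

\section{Sphere packing of graphs on surfaces}\label{s:surface}
We begin with the Euclidean case, which is the model for the hyperbolic one. Observe that (C3) is automatic when $\dist(x,y)>r_{uv}$ or $w_{uv}(x)>r_{uv}$, because $w_{uv}$ is $1$-Lipschitz and $L\ge2$.

\begin{proof}[Proof of Corollary~\ref{c:char}]
Scale a packing of $G$ in $\R^n$ into a closed ball of diameter $1$. Let $X$ be this ball minus the interiors of the packed balls. Let $A_v$ and $r_v$ be their boundaries and radii, and let $h=0$. With constants depending only on $n$, (C1) holds by comparing volumes, (C2) by Lemma~\ref{l:three}, and (C3) and (C4) by Lemma~\ref{l:two}. Conditions (C5) and (C6) are trivial. This is a coarse packing of $G$, and it restricts to one of any subgraph. Theorem~\ref{t:round} gives the remaining assertions.
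\end{proof}

\begin{proposition}\label{p:hyp}
Consider discs $\Delta_v$ as in Theorem~\ref{t:thurston}, of radii $\varrho_v$, on a surface $\Sigma$ of Euler genus $g$. Let $X$ be the complement of their interiors, with the distance of $\Sigma$. Let $A_v$ be the boundary circle of $\Delta_v$, and let $r_v=\min\{\varrho_v,1\}$. Then {\rm(C1)--(C5)} hold with an absolute constant $L$ and with $N=O(g)$.
\end{proposition}
\begin{proof}
All constants in this proof are absolute. Condition (C1) follows by comparing areas of discs in the hyperbolic plane.

Given a point of $X$, put one of its lifts at the origin of the Poincar\'e disc. The lifts of the $\Delta_v$ are Euclidean discs with disjoint interiors. Consider points within hyperbolic distance $1$ of the origin, and lifted discs within hyperbolic distance $2$ of it. The Euclidean and hyperbolic distances from such a point to another such point, or to such a disc, agree up to constant factors. Moreover, such a lift of $\Delta_v$ has Euclidean radius comparable to $r_v$. Thus (C2) follows from Lemma~\ref{l:three}.

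For (C3), put $r=r_{uv}$ and assume $w_{uv}(x)\le r$ and $\dist(x,y)\le r$. Center the model at $x$, and take the nearest lifts of $\Delta_u$, $\Delta_v$ and $y$. Call the last one $\tilde y$. With $F$ from Lemma~\ref{l:two},
\[
w_{uv}(y)=O(F(\tilde y))=O\big(F(0)+\dist(x,y)^2/r\big)=O\big(w_{uv}(x)+\dist(x,y)^2/r\big).
\]

For (C5), assume first that $\Sigma$ is orientable. Let $Y$ be the set of points of injectivity radius at least $1/2$, and put $h=\max\{0,\dist(\cdot,Y)-1\}$. If $\varrho_v\ge1$, then each point of $A_v$ is within distance $1$ of the center of an embedded open unit disc. So $h$ vanishes on $A_v$.

The area of $\Sigma$ is $O(g)$, so $Y$ is $(O(g),2)$-small. In a cylinder of Theorem~\ref{t:collar} the distance to $Y$ is $W-|t|$. Hence the preimage under $h$ of a unit interval meets the cylinder in at most two sets of bounded diameter. Now (C5) follows from (C1). If $\Sigma$ is nonorientable, define $h$ in this way on the orientation double cover. It is invariant under the deck transformation, so it descends to $\Sigma$, and the covering sets project.

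For (C4), let $r=r_{uv}$ and $U=\{w_{uv}\le s^2/r\}$, where $s\le r$. If $r<1$, then $\diam U\le4r$. If $r=1$, then $0\le h\le1$ on $U$. In both cases $U$ is a union of $O(g)$ pieces of diameter at most $r$. Center the model at a point of a piece, and lift the piece to within $r$ of the origin. Each lifted point is within $s^2/r$ of a lift of $\Delta_u$ and of a lift of $\Delta_v$. By area, only $O(1)$ lifted discs of radius at least $r$ come within $2r$ of the origin. For a given pair of lifts, the points in question satisfy $F=O(s^2/r)$. By Lemma~\ref{l:two} they form a set of diameter $O(s)$. So $U$ is $(O(g),s)$-small by (C1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:surface}]
Isolated vertices can be represented by distant balls, so assume that there are none. Add two handles to the surface, away from the drawing, to make its Euler characteristic negative. Put a new vertex at each crossing, and subdivide each resulting arc once. We get an embedded simple graph $H$. Each edge of $G$ has become a path with at most $2k+1$ inner vertices, all of degree at most $4$.

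We extend $H$ to a simplicial triangulation as follows. On each boundary circle of a regular neighborhood of $H$, put one vertex for each corner and one for each side of an edge that the circle passes. Join a corner vertex to the corresponding vertex of $H$, and a side vertex to both ends of its edge. Triangulate the rest of the surface using new interior vertices. The inner vertices of our paths now have degree at most $16$.

Apply Theorem~\ref{t:thurston} and Proposition~\ref{p:hyp} to this triangulation. Only (C6) remains to be checked. Let $z$ be an inner vertex, and center the Poincar\'e disc at $z$. The lift of $\Delta_z$ has Euclidean radius $a=\tanh(\varrho_z/2)$. By Lemma~\ref{l:ring}, the discs around it have Euclidean radii at least $ca$, for an absolute constant $c>0$. They lie in the unit disc, so $a\le1/(1+2c)$, and their hyperbolic radii are at least $ca$. Hence there is an absolute constant $C\ge1$ with $\varrho_z\le Cr_{z'}$ for every neighbor $z'$ of $z$.

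Apply this along the path of an edge $uv$ of $G$, starting from either end. Every inner vertex satisfies $\varrho_z\le C^{2k+1}r_{uv}$, and so
\[
\dist(A_u,A_v)\le2(2k+1)C^{2k+1}r_{uv}.
\]
Thus $G$ has an $(L,N)$-coarse packing in which $L$ depends only on $k$ and $N=O(g+1)$. Theorem~\ref{t:round} finishes the proof.
\end{proof}

\section{Lower bounds on the sphere packing dimension}\label{s:lower}
\noindent{\bf Joins with a clique.}
Chen~\cite[Section 3]{Chen} related packings of joins with a clique to spherical codes. Balla~\cite{Balla} proved that a spherical code in $\R^r$ with inner products at most $o(r^{-2/3})$ has at most $(2+o(1))r$ points. Theorem~\ref{t:lower} combines these two ideas. A crude form of Balla's bound is enough, and we include a short proof.

\begin{lemma}\label{l:code}
If $n$ unit vectors have pairwise inner products at most $\kappa=n^{-2/3}$, then they span a space of dimension at least $n/5$.
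\end{lemma}
\begin{proof}
Call the vectors $y_u$ and their Gram matrix $\Gamma$. Put
\[
b_{uv}=\max\{0,-y_u\cdot y_v\},\qquad p_u=\sum_vb_{uv},\qquad q_u=\sum_vb_{uv}^2.
\]
From $|\sum_uy_u|^2\ge0$ we get $\sum_up_u\le n+\kappa n^2$. Since $q_u=-y_u\cdot\sum_vb_{uv}y_v$, we have
\[
q_u^2\le\Big|\sum_vb_{uv}y_v\Big|^2\le q_u+\kappa p_u^2 .
\]
So $q_u\le1+\sqrt\kappa\,p_u$, and $\sum_uq_u\le3n$. Therefore $\operatorname{tr}\Gamma^2\le n+\kappa^2n^2+3n\le5n$. The rank of $\Gamma$ is at least $(\operatorname{tr}\Gamma)^2/\operatorname{tr}\Gamma^2\ge n/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Let $n\ge2$ and $k=\lceil n^{2/3}\rceil+1\ge3$. Let $G$ be the join of $K_k$ with $n$ independent vertices. It has $O(n^{5/3})$ edges, so with one handle per edge it embeds in an orientable surface of Euler genus $O(n^{5/3})$.

Take a packing of $G$ in $\R^d$, and let $S_1,\dots,S_k$ represent the clique. Their Gram matrix has eigenvalues $2$ and $2-k<0$. So their orthogonal complement is positive definite, of dimension $d+2-k$. The vector $S=\sum_iS_i/(k-2)$ satisfies $\langle S,S_i\rangle=-1$ and $\langle S,S\rangle=-k/(k-2)$. Hence each of the other $n$ balls has the form $S+y_u$, with $y_u$ in the orthogonal complement and
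\[
\langle y_u,y_u\rangle=\frac{2k-2}{k-2},\qquad\langle y_u,y_v\rangle\le\frac2{k-2}\quad(u\ne v).
\]
After normalization the inner products are at most $1/(k-1)\le n^{-2/3}$. Lemma~\ref{l:code} gives $d\ge n/5$. Now take $n$ of order $g^{3/5}$.
\end{proof}

\noindent{\bf Complete bipartite graphs.}
The following elementary observation justifies Example~\ref{ex:K3n}.

\begin{lemma}\label{l:K3n}
Suppose that three balls in $\R^d$ have disjoint interiors, and that $n$ further balls, with interiors disjoint from one another, each meet all three. Then $n\le12^d$.
\end{lemma}
\begin{proof}
Let $B$ be the smallest of the three balls and $R$ its radius. By Lemma~\ref{l:three}, applied at its center, each further ball has radius greater than $R/10$. So it contains a ball of radius $R/10$ that meets $B$. These $n$ balls lie within $1.2R$ of the center of $B$, and we compare volumes.
\end{proof}

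\section{Concluding remarks}\label{s:conclude}
Davies, Georgakopoulos, Hatzel and McCarty~\cite{DGHM} study the \emph{sphere dimension} of a graph, which is defined through intersection graphs of spheres in $\R^d$. A sphere packing is such a representation. So Theorem~\ref{t:surface} shows that graphs of Euler genus $g$ have sphere dimension $O(g+1)$.

Here too, excluding a minor is not enough. Add a vertex $z$ to $K_{3,n}$, and join it to every original vertex by a new path with two edges. The result has treewidth at most $4$, and hence no $K_6$ minor. Given a representation by spheres in $\R^d$ with $d\ge2$, invert about a point of the sphere of $z$. If $u,v$ are nonadjacent original vertices, the path from $z$ to $u$ avoids $v$ and its neighbors. So the sphere of $u$ lies outside that of $v$, and vice versa. Lemma~\ref{l:K3n} applies to the balls bounded by the original spheres, and gives $n\le12^d$. Thus the first question in~\cite[Problem 23]{DGHM} has a negative answer.

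Theorems~\ref{t:surface} and~\ref{t:lower} do not determine the dependence on the genus.

\begin{problem}
The largest sphere packing dimension of a graph of Euler genus $g\ge1$ is $\Omega(g^{3/5})$ and $O(g)$. Find its order of growth.
\end{problem}

The constant in Theorem~\ref{t:round} is very large, and the proof says nothing about small dimensions such as $d=3$. The graph $K_7$ embeds in the torus and needs dimension $5$.

\begin{problem}
What is the least $d$ such that every toroidal graph is the tangency graph of a sphere packing in $\R^d$?
\end{problem}

Finally, by Example~\ref{ex:K3n} and Corollary~\ref{c:char}, Conjecture~\ref{conj} is equivalent to the statement that graphs with no $K_{3,n}$ minor have $(L,N)$-coarse packings with $L$ and $N$ depending only on $n$.

\end{document}
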